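\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{A short proof of optimal intersection detection\\ for convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $|P|$ be the total number of faces of a convex polyhedron $P$ in $\mathbb{R}^d$. Barba and Langerman showed that polyhedra can be preprocessed one at a time so that any two of them, after arbitrary rigid motions, can be tested for intersection in $O(\log|P|+\log|Q|)$ time. We give a short proof of this theorem by reducing it to a problem about a single polyhedron.

For $d=3$, that problem is solved with linear preprocessing by one pass through the ordinary Dobkin--Kirkpatrick hierarchy. For any fixed $d\geq 2$ and $\varepsilon>0$, we use $O(N^{\lfloor d/2\rfloor+\varepsilon})$ preprocessing time and space, where $N\leq|P|$ counts only vertices and facets. The proof makes no general position assumption, and every query returns a common point or a separating hyperplane.
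\end{abstract}

\section{Introduction}

Deciding whether two convex polyhedra meet is one of the oldest problems of computational geometry. When the same objects are tested many times in different positions, it pays to preprocess them. Each object must then be preprocessed without knowledge of its future partner or position.

Chazelle and Dobkin~\cite{CD} began the study of this problem. For objects of total complexity $n$, they obtained $O(\log n)$ query time in the plane and $O(\log^3 n)$ in $\mathbb{R}^3$. Dobkin and Kirkpatrick lowered the second bound to $O(\log^2 n)$~\cite{DK83}, and later reached $O(\log|P|\log|Q|)$ with a hierarchy of linear size~\cite{DK85,DK90}.

Barba and Langerman~\cite{BL} obtained the optimal query time $O(\log|P|+\log|Q|)$. Their preprocessing is linear in $\mathbb{R}^3$, and takes $O(|P|^{\lfloor d/2\rfloor+\varepsilon})$ time and space in $\mathbb{R}^d$. Their proof first develops six lemmas and a theorem about two kinds of polar polyhedra. In $\mathbb{R}^3$, it then modifies the hierarchy so that all degrees are bounded, and maintains three invariants while alternating between a primal and a polar space. In higher dimensions, it uses $\varepsilon$-nets of the faces of a symbolically perturbed polyhedron. Barba and Mulzer~\cite{BM} later used the same polarity in a linear-time test without preprocessing.

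In this paper we reprove both results of~\cite{BL}.\footnote{All algorithms are deterministic and run on a real RAM. Hidden constants may depend on $d$ and $\varepsilon$.} Section~\ref{sec:reduction} confines the interaction between the two polyhedra to one lemma, valid in every dimension. Section~\ref{sec:3d} treats $\mathbb{R}^3$ with the unmodified hierarchy, one invariant and two cases. Section~\ref{sec:high} treats $\mathbb{R}^d$. There we use two kinds of trees where~\cite{BL} uses one, but they store only vertices. We therefore need neither a perturbation nor a bound on the number of faces it would create. Two small improvements come for free: the space depends only on the numbers of vertices and facets, and a query returns a common point or a separating hyperplane, which the algorithm of~\cite{BL} for $d\geq4$ does not.

\subsection{Outline}

We keep the central idea of Barba and Langerman: compare an inner approximation of $P$ with an outer approximation of $Q$, obtained from its polar, and let the outcome decide which side advances. The $P$ side receives inequalities that exclude $Q$, and the $Q$ side receives points of $P$.

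The simplification comes from taking \emph{convex combinations} of what is received. A convex combination of inequalities that exclude $Q$ still excludes $Q$, and a convex combination of points of $P$ still lies in $P$. Each side can therefore summarize its past on its own, and no invariant has to link the two data structures.

Several other ingredients are borrowed. Chan~\cite{Chan16} carries constant-size witnesses across a level of the Dobkin--Kirkpatrick hierarchy, much as we do in Section~\ref{sec:3d}. Section~\ref{sec:high} uses Clarkson's search tree~\cite{Cl88}, a median argument of Mulzer and Werner~\cite{MW}, and the ideas behind Clarkson's two linear programming algorithms~\cite{Cl95}, namely doubling weights and accumulating violated constraints. Chan~\cite{Chan96} and Ramos~\cite{Ramos} adapted the latter idea to preprocessed constraints. Kane et al.~\cite{KLMY} used the former in a communication protocol for the disjointness of convex hulls.

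\section{From two polyhedra to one}\label{sec:reduction}

Polyhedra are convex and are given with their faces, in $\mathbb{R}^3$ as a doubly connected edge list. We take them to be bounded and full-dimensional, and lift this restriction at the end of the paper. Let $V(P)$ be the vertex set of $P$.

A \emph{function} always means an affine function $\varphi\colon\mathbb{R}^d\to\mathbb{R}$, stored as a vector of $d+1$ coefficients. It \emph{accepts} a point $x$ if $\varphi(x)\geq0$, and \emph{rejects} $x$ otherwise. It accepts a set if it accepts all of its points.

A \emph{strategy} for a preprocessed polyhedron $P$ is an interactive algorithm of the following kind. At any time it may make a \emph{request}, which is a nonempty set of $O(1)$ vertices of $P$. It then receives an \emph{answer}, which is an arbitrary function that accepts the request. Whatever the answers are, it must stop after $O(\log|V(P)|)$ total time and output
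\begin{center}
\emph{a convex combination of the answers that accepts all of $P$.}
\end{center}

Given a polyhedron $Q$, place the origin in its interior and write
\[
Q=\{x:\langle b,x\rangle\leq1\text{ for all }b\in B\},
\]
with one point $b$ for each facet. The \emph{polar} $Q^\circ=\conv(B)$ has vertex set $B$, and its face lattice is that of $Q$ reversed~\cite[Section~2.3]{Ziegler}. To preprocess a polyhedron, we will prepare one strategy for it and one for its polar.

\begin{lemma}\label{lem:reduction}
Given strategies for $P$ and $Q^\circ$, and any rigid motions of $P$ and $Q$, we can find a common point of the moved polyhedra, or a hyperplane that shows them to be disjoint, in $O(\log|P|+\log|Q|)$ time.
\end{lemma}

\begin{proof}
Work in the coordinates in which $Q$ was preprocessed. Each request, answer or output of the strategy for $P$ is converted between the two coordinate systems in $O(1)$ time.

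Run both strategies until each is waiting for an answer. Let $S\subseteq V(P)$ and $T\subseteq B$ be their requests, and let
\[
Q_T=\{x:\langle b,x\rangle\leq1\text{ for all }b\in T\}\supseteq Q.
\]
By linear programming of constant size, do one of the following.
\begin{itemize}
\item If $\conv(S)$ and $Q_T$ are disjoint, find a function that accepts $S$ and is negative on $Q_T$. Give it to the strategy for $P$.
\item Otherwise, find $x\in\conv(S)\cap Q_T$. The function $\psi_x(b)=1-\langle b,x\rangle$ accepts $T$. Give it to the strategy for $Q^\circ$.
\end{itemize}
Resume the strategy that was answered, leave the other one waiting, and repeat. Within $O(\log|P|+\log|Q|)$ time one of them stops.

If the strategy for $P$ stops, its output is nonnegative on $P$. The output is also negative on $Q$, because every answer was, so it separates $P$ from $Q$.

If the strategy for $Q^\circ$ stops, its output is a convex combination of functions $\psi_x$ with $x\in P$, and so equals $\psi_y$ for some $y\in P$. Since $\psi_y$ accepts $B$, we also have $y\in Q$.
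\end{proof}

It remains to construct a strategy for a single polyhedron $P$ with $n$ vertices.

\section{Detecting intersections in 3D}\label{sec:3d}

Each facet of a polyhedron has a \emph{facet function}, unique up to a positive factor, that vanishes on the facet and is positive in the interior of the polyhedron.

\begin{lemma}\label{lem:local}
A function that vanishes at a vertex $v$ of a polyhedron and accepts the neighbors of $v$ is a nonnegative combination of the functions of the facets incident to $v$.
\end{lemma}

\begin{proof}
The facets incident to $v$ bound a cone with apex $v$, and this cone is spanned by the edges at $v$. The function is therefore nonnegative on the cone and zero at its apex. The claim follows from Farkas' lemma.
\end{proof}

\subsection*{Preprocessing}

The Dobkin--Kirkpatrick hierarchy~\cite{DK85,DK90} is a sequence of polyhedra $P_0\subset P_1\subset\dots\subset P_k=P$ with $k=O(\log n)$, where $P_0$ is a tetrahedron. Each $P_i$ is obtained from $P_{i+1}$ by deleting pairwise non-adjacent vertices of bounded degree and taking the convex hull of the rest.

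We recall its $O(n)$-time construction. Fix four affinely independent vertices that will never be deleted. By planarity, a constant fraction of the other vertices have degree at most $11$, and each round deletes a maximal independent set of these. Deleting a vertex $v$ trims or removes the facets at $v$ and closes the hole with new facets. The function $f$ of a new facet rejects $v$ and no other vertex. Every vertex of that facet is a neighbor of $v$, since it did not minimize $f$ and so had a neighbor with a smaller value. Hence a deletion takes $O(1)$ time, whether or not the facets are triangles.

With each $v\in V(P_{i+1})\setminus V(P_i)$, store the index $i$, the set $N(v)$ of its neighbors in $P_{i+1}$, and the set $F(v)$ of the functions of its incident facets in $P_{i+1}$. Both sets have size at most $11$, and $N(v)\subseteq V(P_i)$ by independence. With each new facet function, store the vertex whose deletion created it.

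Call a facet function of $P_i$ \emph{obsolete} at stage $i$ if it is not a facet function of $P_{i+1}$. The stored data let us recognize an obsolete function in $O(1)$ time, and give us a vertex of $V(P_{i+1})\setminus V(P_i)$ that it rejects.

\subsection*{The algorithm}

The strategy keeps one function $\varphi$, which is a convex combination of the answers received so far. It runs through stages $i=0,\dots,k-1$ and maintains the following \emph{invariant}: during stage $i$, we know an expression
\[
\varphi=\sum_f\lambda_f f,\qquad\lambda_f>0,
\]
with at most four terms, in which each $f$ is a facet function of $P_i$ or of $P_{i+1}$.

To start, request $V(P_0)$ and let $\varphi$ be the answer. The facet functions of a tetrahedron are its barycentric coordinates, and the coefficients of $\varphi$ in this basis are its values at the vertices. So the invariant holds, once zero terms are dropped.

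Stage $i$ lasts as long as the expression contains an obsolete function $f$. Let $v$ be the vertex stored with $f$, so that $f(v)<0$. Every term of the expression accepts $P_i$, and therefore accepts $N(v)$.

\medskip
\textbf{Case 1: $\varphi(v)<0$.} Request $\{v\}\cup N(v)$ and let $\psi$ be the answer. Since $\psi(v)\geq0$, some convex combination of $\varphi$ and $\psi$ vanishes at $v$. It accepts $N(v)$ because both functions do. Make it the new $\varphi$, and express it over $F(v)$ by Lemma~\ref{lem:local}.

\medskip
\textbf{Case 2: $\varphi(v)\geq0$.} Write $\varphi=\lambda_f f+\alpha$, where $\alpha$ is the sum of the other terms. Since $f(v)<0\leq\varphi(v)$, there is a $t\in(0,1]$ such that $\chi=\lambda_f f+t\alpha$ vanishes at $v$. As $\chi$ accepts $N(v)$, Lemma~\ref{lem:local} expresses it over $F(v)$. Then $\varphi=\chi+(1-t)\alpha$ is an expression for $\varphi$ without $f$.

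\medskip
In both cases, finish by reducing the expression to at most four of its functions. This is possible by Carath\'eodory's theorem for cones, because the space of functions has dimension four.

\subsection*{Analysis of the algorithm}

A step handles $O(1)$ functions and takes $O(1)$ time. It removes an obsolete function and introduces only facet functions of $P_{i+1}$. Hence stage $i$ ends after at most four steps, with an expression that uses only facet functions of $P_{i+1}$. This gives the invariant for the next stage. After the last stage, $\varphi$ accepts $P_k=P$, and we output it. The total time is $O(k)=O(\log n)$, so this is a strategy for $P$.

The polar of a polyhedron in $\mathbb{R}^3$ is obtained in linear time by dualizing its edge list. Lemma~\ref{lem:reduction} now gives the first result of~\cite{BL}.

\begin{theorem}
Polyhedra in $\mathbb{R}^3$ can be preprocessed independently, in linear time and space, so that any two of them, $P$ and $Q$, can be tested for intersection under any translations and rotations in $O(\log|P|+\log|Q|)$ time. The test returns a common point or a separating plane.
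\end{theorem}

The same strategy works in the plane, with three terms in place of four. If a polygon is stored as a sorted array, let $P_i$ use the vertices whose indices are multiples of $2^{k-i}$, with $k$ chosen so that $P_0$ has three or four vertices. The first expression then comes from Farkas' lemma. Each stored item and each vertex of the polar can be computed on demand in $O(1)$ time, so polygons need no preprocessing.

\section{Detecting intersections in higher dimensions}\label{sec:high}

Fix $d\geq2$ and let $K=2^{d+1}$. Our first lemma shows that it is enough to collect answers such that each vertex is rejected by less than a $1/K$ fraction of them. It is a form of the median argument of Mulzer and Werner~\cite{MW}.

\begin{lemma}\label{lem:median}
Given $Km$ functions, we can compute in $O(m)$ time a convex combination $\varphi$ of them such that every point rejected by $\varphi$ is rejected by at least $m$ of the given functions.
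\end{lemma}

\begin{proof}
View the functions as points of $\mathbb{R}^{d+1}$. Using linear-time selection, split them into two equal halves whose first coordinates are respectively at most and at least some value $\mu$. Match the two halves, and replace each pair by a point of its segment with first coordinate $\mu$. Repeat this for each of the other coordinates. Each pass halves the number of points, and coordinates that were made equal stay equal. We end with $m$ copies of one function $\varphi$, obtained as convex combinations of $m$ disjoint groups of the given functions. If $\varphi$ rejects a point, then so does some member of each group.
\end{proof}

We use two standard facts, both of which are also used in~\cite{BL}. First, for a multiset $A$ of points in $\mathbb{R}^d$ and a constant $0<\delta\leq1/2$, one can compute in $O(|A|)$ time a \emph{$\delta$-net}: a subset of size $O(\delta^{-1}\log\delta^{-1})$ that meets every open halfspace containing more than $\delta|A|$ elements of $A$~\cite{HW,Mat}. Second, a bounded $d$-dimensional polyhedron with $q$ facets has a triangulation with $O(q^{\lfloor d/2\rfloor})$ simplices~\cite{Cl88}. The constants in these two size bounds depend only on $d$. Together the facts give the familiar branching step of Clarkson's tree~\cite{Cl88}.

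\begin{lemma}\label{lem:lists}
Let $r\geq2$ be a constant and let $A$ be a nonempty multiset of vertices of $P$. In $O(|A|)$ time we can compute a set $R$ of $O(1)$ vertices of $P$, called the \emph{net}, and at most $C(r\log r)^{\lfloor d/2\rfloor}$ submultisets of $A$, called the \emph{lists}, where $C$ depends only on $d$. Each list has size at most $|A|/r$. Given a function that accepts $R$, we can select in $O(1)$ time a list that contains all elements of $A$ that it rejects.
\end{lemma}

\begin{proof}
Let $R$ consist of a $\frac1{(d+1)r}$-net of $A$ and a set $Z$ of $d+1$ affinely independent vertices of $P$, chosen once for all. The functions $\varphi$ that accept $R$ and satisfy $\sum_{z\in Z}\varphi(z)=1$ form a bounded $d$-dimensional polyhedron with at most $|R|$ facets. Triangulate it. Every function that accepts $R$ lies in the cone over some simplex, which we can find by trying them all.

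The list of a simplex consists of the elements of $A$ rejected by at least one of its $d+1$ corners. It contains every element rejected by a function in its cone. Each corner accepts $R$, and so rejects at most $|A|/((d+1)r)$ elements. Hence the list has size at most $|A|/r$.
\end{proof}

\subsection*{Doubling trees}

By tabulating all possible runs of Clarkson's weight doubling~\cite{Cl95}, we already obtain a strategy of polynomial size. It can also handle several sets at once.

\begin{lemma}\label{lem:doubling}
There is a constant $c\geq1$, depending only on $d$, such that for $s\geq2$ any nonempty set of at most $s$ vertices of $P$ can be preprocessed in $O(s^c)$ time and space for the following task. Given $O(1)$ sets preprocessed with the same $s$, make requests and compute, in $O(\log s)$ total time, a convex combination of the answers that accepts all these sets.
\end{lemma}

\begin{proof}
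Let $m=2\lceil\log_2s\rceil$. Build a tree of multisets of depth $Km$, with the given set at the root. At an inner node with multiset $A$, apply Lemma~\ref{lem:lists} with $r=3K$. For each list, create a child whose multiset is $A$ plus an extra copy of that list. Every multiset in the tree has size at most
\[
s\Bigl(1+\frac1{3K}\Bigr)^{Km}\leq2^{m/2}e^{m/3}<2^m\leq4s^2 .
\]
The tree has degree bounded in terms of $d$ and depth $O(\log s)$, so it is built in $O(s^c)$ time.

To perform the task, walk down the trees of all the given sets together. In each of $Km$ rounds, request the union of the nets of the current nodes, and move in every tree to the child selected by the answer. Whenever an answer rejects a vertex of one of the sets, its multiplicity in that tree doubles. All multisets have fewer than $2^m$ elements, so each such vertex is rejected by fewer than $m$ answers. Apply Lemma~\ref{lem:median} to the $Km$ answers.
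\end{proof}

To lower the exponent, we apply this lemma only to small blocks of a second tree.

\subsection*{Preprocessing}

Let $0<\varepsilon\leq1$. Choose a constant $r$ so large that Lemma~\ref{lem:lists} gives at most $\Delta=r^{\lfloor d/2\rfloor+\varepsilon/2}$ lists. Build a tree in which every node $u$ has a set $A_u$, starting with $V(P)$ at the root. If $A_u$ is empty, then $u$ is a leaf. Otherwise, $u$ stores the structure of Lemma~\ref{lem:lists} for $A_u$, and the lists are the sets of its children.

A set at depth $i$ has size at most $n/r^i$, so every inner node has depth less than $h=\lfloor\log_rn\rfloor+1$. Since $\Delta>r$ and $n<r^h$, both the number of nodes and the construction time are
\[
O\Bigl(\sum_{i=0}^h\Delta^i\bigl(1+n/r^i\bigr)\Bigr)=O(\Delta^h)=O\bigl(n^{\lfloor d/2\rfloor+\varepsilon/2}\bigr).
\]

Let $L=\lceil2cd/\varepsilon\rceil$, a constant, and let $\ell=\lceil h/L\rceil$. The \emph{block} of an inner node $u$ is the union of the nets stored at $u$ and at its descendants fewer than $\ell$ levels below it. All blocks have size at most some $s=O(\Delta^\ell)=O(n^{d/L})$. Preprocess each block by Lemma~\ref{lem:doubling} with this $s$. That costs $O(s^c)=O(n^{\varepsilon/2})$ per node, and $O(n^{\lfloor d/2\rfloor+\varepsilon})$ time and space in total.

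\subsection*{The algorithm}

The strategy keeps a growing set of \emph{active} inner nodes, at first only the root. For $j=1,\dots,KL$ it performs the following phase.
\begin{enumerate}
\item Use Lemma~\ref{lem:doubling} to obtain a convex combination $\varphi_j$ of answers that accepts the blocks of all active nodes.
\item From each of these nodes, descend $\ell$ levels or until a leaf is met, always moving to the child selected by $\varphi_j$. This is possible because $\varphi_j$ accepts every net used on the way. Activate the node reached, unless it is a leaf.
\end{enumerate}
Finally, apply Lemma~\ref{lem:median} with $m=L$ to $\varphi_1,\dots,\varphi_{KL}$ and output the result.

\subsection*{Analysis of the algorithm}

A phase at most doubles the number of active nodes, so there are never more than $2^{KL}=O(1)$ of them. Thus all requests have constant size, and each of the $O(1)$ phases takes $O(\log s+\ell)=O(\log n)$ time.

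Fix a vertex $a$ of $P$. At the start of phase $j$, let $u$ be a deepest active node with $a\in A_u$. If $\varphi_j$ rejects $a$, then $a$ belongs to every set on the descent from $u$. That descent meets no leaf, and it activates a node $\ell$ levels deeper whose set contains $a$. Active nodes have depth less than $h\leq\ell L$, so fewer than $L$ of the functions $\varphi_j$ reject $a$.

By Lemma~\ref{lem:median}, the output accepts every vertex of $P$. It is a convex combination of the answers, so we have a strategy for $P$. Lemma~\ref{lem:reduction} now gives the second result of~\cite{BL}, in a slightly stronger form.

\begin{theorem}
Fix $d\geq2$ and $\varepsilon>0$. A polyhedron $P$ in $\mathbb{R}^d$ with $N\leq|P|$ vertices and facets in total can be preprocessed in $O(N^{\lfloor d/2\rfloor+\varepsilon})$ time and space. Any two polyhedra $P$ and $Q$, preprocessed independently in this way, can be tested for intersection under any translations and rotations in $O(\log|P|+\log|Q|)$ time. The test returns a common point or a separating hyperplane.
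\end{theorem}

Both theorems extend to unbounded and lower-dimensional polyhedra through homogeneous coordinates. Write $P=\conv(V)+\cone(W)$, and let $Q$ be the set of points accepted by all functions of a finite set $\Psi$. Replace $P$ by the cone in $\mathbb{R}^{d+1}$ generated by $V\times\{1\}$ and $W\times\{0\}$, and replace $Q^\circ$ by the cone generated by $\Psi$ and the constant function $1$. For $d=3$, the faces of these cones are read off those of $P$ and $Q$ in linear time. Requests now consist of generators, and answers are linear functionals.

Add to every request a basis of the cone's lineality space, with both signs, so that all answers vanish on that space. Modulo this space, the cone is either zero or the cone over a bounded polyhedron of dimension at most $d$. Run the strategy for that polyhedron in its affine hull, applying its convex combinations to the original answers. (In dimension at most one, a single request suffices.) The proof of Lemma~\ref{lem:reduction} then needs two changes: $\conv(S)$ becomes the subset of $P$ generated by the request and one fixed point of $V$, and the answer given for a point $x$ is the functional $\psi\mapsto\psi(x)$.

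\end{document}
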